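\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\closure}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Partial data for a Dirac system]{Partial data for a Dirac system: a short proof of the Salo--Tzou theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salo and Tzou proved that the magnetic field and the two electric potentials of a Dirac operator in a three-dimensional domain are determined by measurements near the front face of the boundary. We give a short self-contained proof, under slightly weaker hypotheses. It combines one boundary estimate for the Dirac system, obtained by integration by parts with a fixed convexification, with an integral identity in which only the leading terms of the special solutions matter. The proof uses no microlocal analysis, no unique continuation, and no full data theorem.
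\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery of the potentials in a Dirac equation when part of the boundary is inaccessible to measurement. The model for such questions is Calder\'on's problem \cite{calderon} of finding a conductivity from boundary voltages and currents. In dimensions $n \geq 3$, uniqueness with full data is due to Sylvester and Uhlmann \cite{su}. For partial data, Carleman estimates with boundary terms were used in \cite{bu}, \cite{ksu}, and in the presence of a magnetic potential in \cite{dksu}. A different method, based on reflection, was introduced in \cite{isakov}. Uniqueness from an arbitrary boundary patch has recently been announced for the scalar anisotropic problem \cite{openai}.

For the Dirac system, full data uniqueness was established in \cite{nt} and \cite{st1}. Salo and Tzou \cite{st2} then proved an analog of the partial data theorem of \cite{ksu}. The Carleman method was later extended to the Hodge Laplacian \cite{cst} and to the Maxwell equations \cite{cost}. See also \cite{cos} for the reflection method for Maxwell, and \cite{valero} for geometric Dirac operators under analyticity assumptions. As far as we know, the original proof of the theorem in \cite{st2} is the only one in the literature. Our purpose is to give a simpler one.

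We first describe the problem. Write $D = -i\nabla$, let $\sigma = (\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and set
\begin{equation*}
P(a) = \begin{pmatrix} 0 & \sigma \cdot a \\ \sigma \cdot a & 0 \end{pmatrix}, \qquad Q = \begin{pmatrix} q_+ I_2 & 0 \\ 0 & q_- I_2 \end{pmatrix}.
\end{equation*}
On a bounded smooth domain $\Omega \subseteq \mR^3$, a magnetic potential $A \in C^{\infty}(\closure{\Omega};\mR^3)$ and electric potentials $q_{\pm} \in C^{\infty}(\closure{\Omega};\mR)$ define the Dirac operator
\begin{equation*}
\cL_V = P(D) + V, \qquad V = P(A) + Q.
\end{equation*}
It acts on $4$-vectors $u$, whose upper and lower halves are denoted by $u_+$ and $u_-$. The measurements associated with a set $\Gamma \subseteq \partial\Omega$ are
\begin{equation*}
C_V^{\Gamma} = \{ (u_+|_{\partial\Omega}, u_-|_{\Gamma}) \,;\, u \in H^1(\Omega)^4, \ \cL_V u = 0 \text{ in } \Omega \}.
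\end{equation*}
Put $\Gamma^c = \partial\Omega \smallsetminus \Gamma$, and let $\nu$ be the outer unit normal. The front face seen from a point $x_0$ is
\begin{equation*}
F(x_0) = \{ x \in \partial\Omega \,;\, (x-x_0) \cdot \nu(x) \leq 0 \}.
\end{equation*}
Neighborhoods are understood to be open, so that $\Gamma^c$ below is compact. The proof in \cite{st2} uses the same convention.

\begin{thm} \label{thm:main}
Let $\Omega \subseteq \mR^3$ be a bounded domain with connected $C^{\infty}$ boundary, let $x_0$ lie outside the convex hull of $\closure{\Omega}$, and let $\Gamma$ be a neighborhood of $F(x_0)$ in $\partial\Omega$. Suppose that $A_j \in C^{\infty}(\closure{\Omega};\mR^3)$ and $q_{j,\pm} \in C^{\infty}(\closure{\Omega};\mR)$, $j=1,2$, satisfy
\begin{gather}
A_1 = A_2 \ \text{ and } \ q_{1,\pm} = q_{2,\pm} \quad \text{on } \partial\Omega, \label{bc1} \\
q_{1,-} \neq 0 \quad \text{on } \Gamma^c. \label{bc2}
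\end{gather}
If $C_{V_1}^{\Gamma} = C_{V_2}^{\Gamma}$, then $\nabla \times A_1 = \nabla \times A_2$ and $q_{1,\pm} = q_{2,\pm}$ in $\Omega$.
\end{thm}

This contains \cite[Theorem 1.1]{st2}, where it is assumed in addition that $\Omega$ is simply connected and that $\partial_{\nu} q_{1,\pm} = \partial_{\nu} q_{2,\pm}$ on $\partial\Omega$.

The proof is organized as follows. Composing $\cL_{V_j}$ with a second Dirac operator gives a Schr\"odinger operator $\cH_j$. In Section \ref{sec:identity} we show that for each solution of $\cH_1 v = 0$ the equation
\begin{equation*}
\cL_{V_2} w = f, \qquad f = (\cH_2 - \cH_1) v,
\end{equation*}
has a solution whose boundary values vanish, except for $w_-$ on $\Gamma^c$. Pairing with a solution of $\cL_{V_2} u = 0$ gives an integral identity. We insert in it the complex geometrical optics solutions of Section \ref{sec:cgo}, which depend on a large parameter $\tau$. The electric potentials then appear at leading order, whereas in \cite{st2} they have to be extracted from the next terms of the solutions.

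In Section \ref{sec:uniqueness} we let $\tau \to \infty$ and recover, in turn, the field $\nabla \times A$, the functions $q_-$ and $q_+ q_-$, and finally $q_+$. Each step reduces to the same elementary fact about integrals over planes. This replaces the microlocal Helgason and Holmgren theorems used in \cite{dksu}, \cite{st2}.

All three steps use one estimate for $w_-|_{\Gamma^c}$, which is proved in Section \ref{sec:carleman}. In \cite{st2} the system is decoupled by dividing by $q_-$ wherever $q_-$ is not too small. This leads to singular coefficients, and to a decomposition of $\Omega$ and a convexification that both depend on the large parameter. Here $w_-$ is kept as an unknown of the same size as $\nabla w_+$, and a fixed cutoff and a fixed convexification suffice. The resulting estimate involves derivatives of $f_-$ but not of $f_+$. Once $q_-$ and $q_+q_-$ are known, $f_-$ vanishes identically, so the estimate improves by a factor of $\tau$ and yields $q_+$. In \cite{st2} this last step requires unique continuation and the full data theorem.

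Several ingredients come from earlier work. The idea of combining a second order estimate for $w_+$ with a first order estimate for a cutoff of $w_-$, and of using \eqref{bc2} near $\Gamma^c$, is due to Salo and Tzou \cite{st2}. The factorization of $\cH_j$ is taken from \cite{st1}, and the use of such factorizations to produce solutions follows \cite{os}. Identities pairing a Schr\"odinger solution with a Dirac solution were used for the Maxwell equations in \cite{ksau}, \cite{cost}. The logarithmic phase and its convexification are those of \cite{ksu}, \cite{dksu}. Other sources are named where they are used. We prove everything that is needed, apart from textbook facts such as elliptic regularity and the trace theorem.

\section{Integral identity} \label{sec:identity}

Let $(u|v) = \int_{\Omega} v^* u \,dx$ and $(u|v)_{\Sigma} = \int_{\Sigma} v^* u \,dS$ for $\Sigma \subseteq \partial\Omega$, with corresponding norms $\norm{\,\cdot\,}$ and $\norm{\,\cdot\,}_{\Sigma}$. We need only two properties of the Pauli matrices: they are Hermitian, and
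\begin{equation} \label{pauli}
(\sigma \cdot a)(\sigma \cdot b) = (a \cdot b) I_2 + i \sigma \cdot (a \times b), \qquad a, b \in \mC^3.
\end{equation}
Both are preserved by rotations, so we may translate and rotate the coordinates freely.

Let $\cL_V' = P(D+A) - Q_I$, where $Q_I$ is $Q$ with $q_+$ and $q_-$ interchanged. Multiplying out and using \eqref{pauli} gives
\begin{equation} \label{factorization}
\cH_V := \cL_V \cL_V' = (D+A)^2 I_4 + W,
\end{equation}
where
\begin{equation} \label{wdef}
W = \begin{pmatrix} \sigma \cdot (\nabla \times A) - q_+ q_- I_2 & -\sigma \cdot Dq_+ \\ -\sigma \cdot Dq_- & \sigma \cdot (\nabla \times A) - q_+ q_- I_2 \end{pmatrix}.
\end{equation}
We write $\cL_j$, $\cL_j'$, $\cH_j$, $W_j$ for the objects associated with $V_j$.

\begin{lemma} \label{lemma:identity}
Assume \eqref{bc1} and $C_{V_1}^{\Gamma} = C_{V_2}^{\Gamma}$. Let $v \in C^{\infty}(\closure{\Omega})^4$ solve $\cH_1 v = 0$, and put $f = (\cH_2 - \cH_1) v$. Then there is $w \in H^1(\Omega)^4$ such that
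\begin{equation} \label{wproblem}
\cL_2 w = f, \qquad w_+|_{\partial\Omega} = 0, \qquad w_-|_{\Gamma} = 0.
\end{equation}
Moreover, every solution $u \in H^1(\Omega)^4$ of $\cL_2 u = 0$ satisfies
\begin{equation} \label{identity}
(f|u) = -i((\sigma \cdot \nu) w_- | u_+)_{\Gamma^c}.
\end{equation}
\end{lemma}
\begin{proof}
The function $u_1 = \cL_1' v$ solves $\cL_1 u_1 = 0$. Hence there is a solution $u_2 \in H^1(\Omega)^4$ of $\cL_2 u_2 = 0$ with $u_{2,+} = u_{1,+}$ on $\partial\Omega$ and $u_{2,-} = u_{1,-}$ on $\Gamma$. Set $w = \cL_2' v - u_2$, so that $\cL_2 w = \cH_2 v = f$. By \eqref{bc1} we have $\cL_2' v = u_1$ on $\partial\Omega$, which gives the boundary conditions in \eqref{wproblem}. Since $V_2$ is Hermitian, integration by parts shows that
\begin{equation*}
(\cL_2 w|u) - (w|\cL_2 u) = -i(P(\nu) w|u)_{\partial\Omega},
\end{equation*}
and \eqref{identity} follows.
\end{proof}

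\section{Construction of solutions} \label{sec:cgo}

In this section $\closure{\Omega}$ lies in the half space $\mR^3_+ = \{x_3 > 0\}$, and $A$ and $q_{\pm}$ have been extended to real-valued elements of $C_c^{\infty}(\mR^3_+)$. As in \cite{dksu}, write $x = (x_1, r\cos\theta, r\sin\theta)$ with $r > 0$ and $0 < \theta < \pi$, and put
\begin{equation*}
z = x_1 + ir, \qquad \zeta = \nabla z = (1, i\cos\theta, i\sin\theta).
\end{equation*}
Then
\begin{equation*}
\abs{z} = \abs{x}, \qquad \zeta \cdot \zeta = 0, \qquad \Delta z = i/r, \qquad \zeta \cdot \nabla = 2\partial_{\bar{z}}.
\end{equation*}
Powers of $z$ and $\bar{z}$ are taken with the principal branch. For $h \in C_c^{\infty}(\mR^3_+)$, the Cauchy transform
\begin{equation*}
\cC h(z,\theta) = \frac{1}{2\pi} \int_{r' > 0} \frac{h(z',\theta)}{z-z'} \,dx_1' \,dr'
\end{equation*}
is smooth in $(z,\theta) \in \mC \times (0,\pi)$ and satisfies $2\partial_{\bar{z}} \cC h = h$. We define
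\begin{equation*}
\phi = \cC(\zeta \cdot A).
\end{equation*}
The notation $\lesssim$ indicates an inequality up to a constant independent of $\tau$, and $O_{H^k}(\tau^{-1})$ stands for a function whose $H^k(\Omega)$ norm is $\lesssim \abs{\tau}^{-1}$.

We need the following estimate from \cite{ksu}, \cite{dksu}. A proof is included in Section \ref{sec:carleman}.

\begin{lemma} \label{lemma:interior}
Let $\Omega'$ be a bounded smooth domain with $0 \notin \closure{\Omega'}$, and let $\cH$ be the sum of $-\Delta I_4$ and a first order operator with bounded matrix coefficients. For real $\tau$ with $\abs{\tau}$ large,
\begin{equation*}
\abs{\tau} \, \norm{\abs{x}^{\tau} \psi}_{L^2(\Omega')} \lesssim \norm{\abs{x}^{\tau} \cH \psi}_{L^2(\Omega')}, \qquad \psi \in C_c^{\infty}(\Omega')^4.
\end{equation*}
\end{lemma}

\begin{prop} \label{prop:cgo}
Let $b \in C^{\infty}(\mR^3_+)^4$ satisfy $\zeta \cdot \nabla b = 0$, and let $c \in \mC^4$. For large $\tau > 0$ there are $v, u \in C^{\infty}(\closure{\Omega})^4$ with $\cH_V v = 0$ and $\cL_V u = 0$, of the form
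\begin{align}
v &= z^{\tau} \big( r^{-1/2} e^{-i\phi} b + O_{H^2}(\tau^{-1}) \big), \label{vform} \\
u &= \bar{z}^{-\tau} \big( r^{-1/2} e^{-i\bar{\phi}} P(\bar{\zeta}) c + O_{H^1}(\tau^{-1}) \big). \label{uform}
\end{align}
\end{prop}
\begin{proof}
We first construct $v$ for $\cH = (D+A)^2 I_4 + W$, allowing any smooth matrix $W$ and either sign of $\tau$. Fix smooth domains $\Omega \Subset \Omega_1 \Subset \Omega' \Subset \mR^3_+$, and put $\mu = r^{-1/2} e^{-i\phi}$. Since $\zeta \cdot \zeta = 0$, we have $z^{-\tau} \cH z^{\tau} = \cH - \tau T$, where
\begin{equation*}
Ta = z^{-1} \big( 2\zeta \cdot (\nabla + iA) + i/r \big) a = 2 z^{-1} \mu \, \zeta \cdot \nabla (\mu^{-1} a).
\end{equation*}
Thus $a_0 = \mu b$ satisfies $Ta_0 = 0$. After cutting off the right hand sides outside $\Omega'$, the Cauchy transform provides $a_1, a_2 \in C^{\infty}(\closure{\Omega'})^4$ with $Ta_1 = \cH a_0$ and $Ta_2 = \cH a_1$ in $\Omega'$. Then
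\begin{equation*}
v = z^{\tau} (a_0 + \tau^{-1} a_1 + \tau^{-2} a_2 + s)
\end{equation*}
solves $\cH v = 0$ provided that
\begin{equation} \label{remainder}
(\cH - \tau T) s = -\tau^{-2} \cH a_2 \quad \text{in } \Omega'.
\end{equation}

The formal adjoint of $\cH - \tau T$ is $\bar{z}^{\tau} \cH^* \bar{z}^{-\tau}$. By Lemma \ref{lemma:interior} and the Hahn--Banach theorem, \eqref{remainder} has a solution with $\norm{s}_{L^2(\Omega')} \lesssim \abs{\tau}^{-3}$. It is smooth in $\Omega'$ by ellipticity. The lower order coefficients in \eqref{remainder}, and their derivatives, are $O(\abs{\tau})$. Interior estimates for $\Delta$ therefore give
\begin{align*}
\norm{s}_{H^1(\Omega_1)} &\lesssim \norm{s}_{L^2(\Omega')} + \norm{\Delta s}_{H^{-1}(\Omega')} \lesssim \abs{\tau} \norm{s}_{L^2(\Omega')} + \tau^{-2} \lesssim \tau^{-2}, \\
\norm{s}_{H^2(\Omega)} &\lesssim \norm{s}_{H^1(\Omega_1)} + \norm{\Delta s}_{L^2(\Omega_1)} \lesssim \abs{\tau} \norm{s}_{H^1(\Omega_1)} + \tau^{-2} \lesssim \abs{\tau}^{-1}.
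\end{align*}
This proves \eqref{vform}.

Now apply this result with $(A,W,\tau,b)$ replaced by $(-A,\closure{W},-\tau,iz\bar{c})$, and take complex conjugates. We obtain a solution of $\cH_V v' = 0$ of the form
\begin{equation*}
v' = \bar{z}^{-\tau} \big( -i\bar{z} r^{-1/2} e^{-i\bar{\phi}} c + O_{H^2}(\tau^{-1}) \big).
\end{equation*}
By \eqref{factorization}, $u = \tau^{-1} \cL_V' v'$ solves $\cL_V u = 0$. It has the form \eqref{uform} because $\tau^{-1} D \bar{z}^{-\tau} = i \bar{z}^{-\tau-1} \bar{\zeta}$.
\end{proof}

\section{Uniqueness proof} \label{sec:uniqueness}

We now prove Theorem \ref{thm:main}. The boundary term in \eqref{identity} is controlled by the next lemma, whose proof is postponed to Section \ref{sec:carleman}.

\begin{lemma} \label{lemma:boundary}
Suppose that $0 \notin \closure{\Omega}$, that $\Gamma$ is a neighborhood of $F(0)$, and that $q_- \neq 0$ on $\Gamma^c$. If $\tau > 0$ is large, then
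\begin{equation*}
\tau^{1/2} \norm{\abs{x}^{-\tau} w_-}_{\Gamma^c} \lesssim \norm{\abs{x}^{-\tau} f} + \norm{\abs{x}^{-\tau} \nabla f_-} + \tau^{1/2} \norm{\abs{x}^{-\tau} f_-}_{\partial\Omega}
\end{equation*}
for all $w, f \in H^1(\Omega)^4$ with $\cL_V w = f$, $w_+|_{\partial\Omega} = 0$, and $w_-|_{\Gamma} = 0$.
\end{lemma}

Assume the hypotheses of the theorem, and choose coordinates in which $x_0 = 0$ and $\closure{\Omega} \subseteq \mR^3_+$. Since $x \cdot \nu > 0$ on the compact set $\Gamma^c$, there is $\delta > 0$ such that
\begin{equation} \label{delta}
F(y) \subseteq \Gamma \quad \text{and} \quad \closure{\Omega} \subseteq \{x_3 > y_3\} \qquad \text{whenever } \abs{y} < \delta.
\end{equation}
Call a plane \emph{admissible} if it meets both $\Omega$ and the ball $B(0,\delta)$, and its intersection with $\partial\Omega$ has zero area. For a given unit vector $n$, the last condition holds for almost every plane $\{n \cdot x = s\}$ by Fubini's theorem.

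The following lemma is a special case of the local support theorem for the Radon transform \cite{strichartz}. It has a short proof based on the classical projective invariance of that transform (see \cite{palamodov}).

\begin{lemma} \label{lemma:planes}
Let $h \in C(\closure{\Omega})$, and suppose that
\begin{equation} \label{planes}
\int_{\Omega} h(x) \psi(n \cdot x) \,dx = 0 \qquad \text{for all } n \in S^2, \ \psi \in C_c^{\infty}((-\delta,\delta)).
\end{equation}
Then $h = 0$. In particular, $h = 0$ if $\int_{\Pi \cap \Omega} h \,dS = 0$ for every admissible plane $\Pi$.
\end{lemma}
\begin{proof}
Extend $h$ by zero. Mollification preserves the hypothesis, with a smaller $\delta$. So we may assume that $h \in C_c^{\infty}(\mR^3_+)$ and that $h$ integrates to zero over every plane meeting $B(0,\delta)$.

The map $\kappa(x) = (x_1,x_2,1)/x_3$ is a diffeomorphism of $\mR^3_+$. Let $\xi = (\xi',\xi_3) \in \mR^3$ satisfy $\abs{\xi_3} < \delta \abs{\xi'}$. The level set $\{\xi \cdot \kappa = s\}$ is the part in $\mR^3_+$ of the plane
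\begin{equation*}
\Pi_s = \{ \xi_1 x_1 + \xi_2 x_2 - s x_3 = -\xi_3 \},
\end{equation*}
which meets $B(0,\delta)$. On this level set $\nabla(\xi \cdot \kappa) = (\xi',-s)/x_3$, so the coarea formula gives
\begin{equation*}
\int e^{-i\xi \cdot \kappa(x)} \frac{h(x)}{x_3} \,dx = \int_{\mR} \frac{e^{-is}}{(\abs{\xi'}^2 + s^2)^{1/2}} \int_{\Pi_s} h \,dS \,ds = 0.
\end{equation*}
The left hand side is the Fourier transform of a compactly supported measure, the image of $x_3^{-1} h \,dx$ under $\kappa$. It is an entire function of $\xi$ that vanishes on an open subset of $\mR^3$. Hence it vanishes identically, and $h = 0$.
\end{proof}

Next we pass to the limit in the integral identity. Given an admissible plane $\Pi$, move the origin to a point of $\Pi \cap B(0,\delta)$. Then rotate about the $x_3$-axis so that $\Pi$ contains the $x_1$-axis. By \eqref{delta}, we still have $\closure{\Omega} \subseteq \mR^3_+$ and $F(0) \subseteq \Gamma$ in the new coordinates. In the notation of Section \ref{sec:cgo}, $\Pi \cap \mR^3_+$ is a half plane $\{\theta = \theta_0\}$. On it $\zeta$ is constant, and the real and imaginary parts of $\zeta$ span the directions tangent to $\Pi$. Let $\phi_j = \cC(\zeta \cdot A_j)$, for any choice of extensions of the $A_j$. If $G$ is a $4 \times 4$ matrix, $G_+$ and $G_-$ denote its upper and lower $2 \times 4$ blocks.

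\begin{lemma} \label{lemma:limit}
Let $\Pi$ be an admissible plane, with coordinates as above.
\begin{enumerate}
\item[(a)] One has $\int_{\Pi \cap \Omega} e^{i(\phi_2 - \phi_1)} \zeta \cdot (A_2 - A_1) \,dS = 0$.
\item[(b)] If $A_1 = A_2$, then $(\sigma \cdot \zeta) \int_{\Pi \cap \Omega} (W_2 - W_1)_- \,dS = 0$.
\item[(c)] If $A_1 = A_2$ and $(W_2 - W_1)_- = 0$ in $\Omega$, then
\begin{equation*}
(\sigma \cdot \zeta) \int_{\Pi \cap \Omega} (W_2 - W_1)_+ \,dS = 0.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta(\theta)$ be a smooth function and let $c, c' \in \mC^4$. We choose a solution of $\cH_1 v = 0$ and a matrix $G$ as follows.

In case (a), take the solution \eqref{vform} with $b = \frac{i}{2} z \beta c'$ and divide it by $\tau$. Put $G = \zeta \cdot (A_2 - A_1) I_4$, and note that $\cH_2 - \cH_1$ equals $2(A_2 - A_1) \cdot D$ plus a smooth matrix.

In cases (b) and (c), use the same extension for $A_1$ and $A_2$, so that $\phi_1 = \phi_2$. Take the solution \eqref{vform} with $b = \beta c'$, and put $G = W_2 - W_1 = \cH_2 - \cH_1$.

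In every case $f = (\cH_2 - \cH_1) v$ has the form
\begin{equation*}
f = z^{\tau} M, \qquad M = r^{-1/2} e^{-i\phi_1} \beta \, G c' + O_{H^1}(\tau^{-1}).
\end{equation*}
Let $u = \bar{z}^{-\tau} U$ be the solution \eqref{uform} of $\cL_2 u = 0$. Since $P(\bar{\zeta})^* = P(\zeta)$ and $dx = r \,dx_1 \,dr \,d\theta$,
\begin{equation} \label{limit}
\lim_{\tau \to \infty} (f|u) = \int_0^{\pi} \beta(\theta) \Big( \int_{\Omega_{\theta}} e^{i(\phi_2 - \phi_1)} c^* P(\zeta) G c' \,dS \Big) d\theta,
\end{equation}
where $\Omega_{\theta}$ is the section of $\Omega$ at angle $\theta$. On the other hand, $q_{2,-} \neq 0$ on $\Gamma^c$ by \eqref{bc1} and \eqref{bc2}. Lemmas \ref{lemma:identity} and \ref{lemma:boundary} and the trace theorem therefore give
\begin{equation} \label{master}
\abs{(f|u)} \leq \norm{\abs{x}^{-\tau} w_-}_{\Gamma^c} \norm{U_+}_{\Gamma^c} \lesssim \tau^{-1/2} \big( \norm{M_+} + \tau \norm{M_-}_{H^1} \big) \norm{U_+}_{H^1}.
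\end{equation}

In cases (a) and (b) choose $c_- = 0$. Then $(P(\bar{\zeta}) c)_+ = 0$, so $U_+ = O_{H^1}(\tau^{-1})$. In case (c) we have $M_- = 0$ exactly, and we choose $c_+ = 0$. Either way the right hand side of \eqref{master} is $O(\tau^{-1/2})$, and the limit \eqref{limit} is zero.

The inner integral in \eqref{limit} is continuous at $\theta_0$ by dominated convergence, because $\Pi \cap \partial\Omega$ has zero area. Since $\beta$ is arbitrary, it vanishes at $\theta_0$. Finally,
\begin{equation*}
c^* P(\zeta) G = c_+^* (\sigma \cdot \zeta) G_- + c_-^* (\sigma \cdot \zeta) G_+.
\end{equation*}
Varying $c$ and $c'$ proves the three claims, where for (a) we also use that $\sigma \cdot \zeta \neq 0$.
\end{proof}

To recover the magnetic field we must remove the exponential factor in (a). We use a device of Eskin and Ralston \cite{er} (see also \cite{salo}).

\begin{lemma}
The magnetic fields $\nabla \times A_1$ and $\nabla \times A_2$ agree in $\Omega$.
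\end{lemma}
\begin{proof}
Fix an admissible plane $\Pi$ and identify it with the complex $z$-plane. Put $\alpha = A_2 - A_1$ and $\phi = \phi_2 - \phi_1 = \cC(\zeta \cdot \alpha)$. Then
\begin{equation*}
(e^{i\phi} - 1) \, \zeta \cdot \alpha = -2i \, \partial_{\bar{z}} (e^{i\phi} - 1 - i\phi).
\end{equation*}
Since $\phi = O(\abs{z}^{-1})$ at infinity, the function being differentiated is $O(\abs{z}^{-2})$. By the divergence theorem, the left hand side integrates to zero over $\Pi$. Together with Lemma \ref{lemma:limit}(a), this gives
\begin{equation} \label{er}
\int_{\Pi \cap \Omega} \zeta \cdot \alpha \,dS = \int_{\Pi \smallsetminus \Omega} (e^{i\phi} - 1) \, \zeta \cdot \alpha \,dS.
\end{equation}
This holds for all extensions of $A_1$ and $A_2$. As $\alpha = 0$ on $\partial\Omega$, for any $\eps \in (0,1)$ we can choose them so that $\alpha$ is supported in a fixed compact set and $\abs{\alpha} \leq \eps$ outside $\Omega$. Then $\phi$ is bounded independently of $\eps$, and the right hand side of \eqref{er} is $O(\eps)$. So the left hand side is zero. Since $\alpha$ is real, this says that the vector $\int_{\Pi \cap \Omega} \alpha \,dS$ is normal to $\Pi$.

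Return to the original coordinates, and let $n$ and $\psi$ be as in \eqref{planes}. Integrating by parts and using Fubini's theorem, we get
\begin{equation*}
\int_{\Omega} (\nabla \times \alpha) \, \psi(n \cdot x) \,dx = -\int_{\Omega} (n \times \alpha) \, \psi'(n \cdot x) \,dx = 0.
\end{equation*}
Hence $\nabla \times \alpha = 0$ by Lemma \ref{lemma:planes}.
\end{proof}

The extension of $A_2 - A_1$ by zero is now a Lipschitz vector field on $\mR^3$ with vanishing curl, so it equals $\nabla p$ for some real $p \in C^1(\mR^3)$. This function is smooth on $\closure{\Omega}$. It is constant on the connected surface $\partial\Omega$, and we take the constant to be zero. Since $(D+A_1) e^{ip} = e^{ip} (D+A_2)$, replacing $A_2$ by $A_1$ does not change $C_{V_2}^{\Gamma}$. We may thus assume that $A_1 = A_2$, and the next lemma finishes the proof of Theorem \ref{thm:main}.

\begin{lemma}
The electric potentials satisfy $q_{1,\pm} = q_{2,\pm}$ in $\Omega$.
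\end{lemma}
\begin{proof}
Put $\hat{q}_{\pm} = q_{2,\pm} - q_{1,\pm}$ and $\hat{q} = q_{2,+} q_{2,-} - q_{1,+} q_{1,-}$. By \eqref{wdef},
\begin{equation*}
W_2 - W_1 = -\begin{pmatrix} \hat{q} I_2 & \sigma \cdot D\hat{q}_+ \\ \sigma \cdot D\hat{q}_- & \hat{q} I_2 \end{pmatrix}.
\end{equation*}
For an admissible plane $\Pi$, let $N_{\pm} = \int_{\Pi \cap \Omega} \nabla \hat{q}_{\pm} \,dS \in \mR^3$. Lemma \ref{lemma:limit}(b) states that
\begin{equation*}
(\sigma \cdot \zeta)(\sigma \cdot N_-) = 0, \qquad (\sigma \cdot \zeta) \int_{\Pi \cap \Omega} \hat{q} \,dS = 0.
\end{equation*}
Multiplying the first equation on the right by $\sigma \cdot N_-$ gives $\abs{N_-}^2 (\sigma \cdot \zeta) = 0$. Thus $\nabla \hat{q}_-$ and $\hat{q}$ integrate to zero over all admissible planes, and they vanish by Lemma \ref{lemma:planes}.

This shows that $(W_2 - W_1)_- = 0$, so Lemma \ref{lemma:limit}(c) applies and gives $(\sigma \cdot \zeta)(\sigma \cdot N_+) = 0$. As before, $\nabla \hat{q}_+ = 0$. The functions $\hat{q}_{\pm}$ are therefore constant, and they are zero by \eqref{bc1}.
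\end{proof}

\section{Carleman estimates} \label{sec:carleman}

It remains to prove Lemmas \ref{lemma:interior} and \ref{lemma:boundary}. This section is independent of the preceding arguments. We use the weight
\begin{equation*}
\Phi = -\tau t + \frac{\lambda t^2}{2}, \qquad t = \log \abs{x},
\end{equation*}
and write $\Phi' = -\tau + \lambda t$ and $\norm{w}_{\Phi} = \norm{e^{\Phi} w}_{L^2}$. Constants denoted by $C$ are independent of both $\tau$ and $\lambda$. Once $\lambda$ has been fixed, $e^{\Phi}$ is comparable to $\abs{x}^{-\tau}$ on compact sets avoiding the origin, uniformly in $\tau$.

The first estimate below is the convexified estimate of \cite{ksu}, \cite{dksu}, and the second appears in \cite{st1}. For the logarithmic weight both can be proved directly in polar coordinates. This is a standard approach to Carleman estimates for Dirac operators (see \cite{jerison}, \cite{ky}).

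\begin{lemma} \label{lemma:carleman}
Let $\Omega'$ be a bounded smooth domain with $0 \notin \closure{\Omega'}$. There is $C \geq 1$ such that the following holds for $\lambda \geq C$ and $\abs{\tau} \geq C\lambda$, with norms taken over $\Omega'$. For $w \in H^2(\Omega') \cap H^1_0(\Omega')$,
\begin{equation} \label{carleman_laplace}
\lambda \big( \tau^2 \norm{w}_{\Phi}^2 + \norm{\nabla w}_{\Phi}^2 \big) + \tau \int_{\partial\Omega'} m \, (x \cdot \nu) \abs{e^{\Phi} \partial_{\nu} w}^2 \,dS \leq C \norm{\Delta w}_{\Phi}^2,
\end{equation}
where $m$ is a function independent of $w$ with $C^{-1} \leq m \leq C$. For $w \in H^1_0(\Omega')^2$,
\begin{equation} \label{carleman_dirac}
\lambda \norm{w}_{\Phi}^2 \leq C \norm{\sigma \cdot Dw}_{\Phi}^2.
\end{equation}
\end{lemma}
\begin{proof}
Regard $\Omega'$ as a subset of the cylinder $\mR_t \times S^2$ with the product metric $g = \abs{x}^{-2} dx^2$. On $\Omega'$ this metric is comparable to the Euclidean one, and
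\begin{equation*}
\partial_t = x \cdot \nabla, \qquad \Delta_g = \abs{x}^2 \Delta - x \cdot \nabla.
\end{equation*}
We take $\abs{\tau}/\lambda$ so large that $1/2 \leq -\Phi'/\tau \leq 2$ on $\closure{\Omega'}$, and we put $v = e^{\Phi} w$.

For \eqref{carleman_laplace} we may assume that $w$ is real and, by density, smooth up to the boundary. We have
\begin{equation*}
e^{\Phi} \Delta_g w - \lambda v = Sv - Rv, \qquad S = \Delta_g + (\Phi')^2, \quad R = 2\Phi' \partial_t + 2\lambda.
\end{equation*}
Since $v = 0$ on $\partial\Omega'$ and $\Phi'' = \lambda$, integration by parts gives
\begin{align*}
(\Delta_g v | 2\Phi' \partial_t v)_g &= \mathcal{B} - 2\lambda \norm{\partial_t v}_g^2 + \lambda \norm{\nabla_g v}_g^2, \\
(\Delta_g v | 2\lambda v)_g &= -2\lambda \norm{\nabla_g v}_g^2, \\
((\Phi')^2 v | Rv)_g &= (-3\lambda + 2\lambda) \norm{\Phi' v}_g^2.
\end{align*}
Here the boundary term, written in Euclidean quantities, is
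\begin{equation*}
\mathcal{B} = \int_{\partial\Omega'} \Phi' \, \frac{x \cdot \nu}{\abs{x}} \abs{e^{\Phi} \partial_{\nu} w}^2 \,dS.
\end{equation*}
Adding the three identities, we find that
\begin{align*}
\lambda \big( \norm{\nabla_g v}_g^2 + \norm{\Phi' v}_g^2 \big) - \mathcal{B} &\leq -(Sv|Rv)_g \leq \tfrac{1}{2} \norm{Sv - Rv}_g^2 \\
&\leq C \big( \norm{\Delta w}_{\Phi}^2 + \norm{\nabla w}_{\Phi}^2 + \lambda^2 \norm{w}_{\Phi}^2 \big).
\end{align*}
Moreover $\tau^2 \norm{w}_{\Phi}^2 + \norm{\nabla w}_{\Phi}^2 \leq C (\norm{\nabla_g v}_g^2 + \norm{\Phi' v}_g^2)$. As $\lambda \leq \abs{\tau}$, the last two terms above are absorbed when $\lambda$ is large. This proves \eqref{carleman_laplace}, with $m$ a constant multiple of $-\Phi'/(\tau \abs{x})$.

For \eqref{carleman_dirac} we may assume that $w \in C_c^{\infty}(\Omega')^2$. By \eqref{pauli},
\begin{equation*}
(\sigma \cdot x)(\sigma \cdot \nabla) = \partial_t - K, \qquad K = \sigma \cdot (x \times D).
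\end{equation*}
The operator $K$ acts only in the variables of $S^2$, is symmetric there, and does not depend on $t$. Hence $\re (\partial_t v | Kv)_g = 0$, and
\begin{align*}
\norm{e^{\Phi} (\partial_t - K) w}_g^2 &= \norm{\partial_t v - (K + \Phi') v}_g^2 \\
&\geq -2\re (\partial_t v | (K + \Phi') v)_g = \lambda \norm{v}_g^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:interior}]
Apply \eqref{carleman_laplace} to the components of $\psi$, with $\tau$ replaced by $-\tau$. There is no boundary term. Fixing $\lambda$ large enough absorbs the lower order part of $\cH$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:boundary}]
We use Lemma \ref{lemma:carleman} with $\Omega' = \Omega$ and $\tau > 0$. Set
\begin{equation*}
X = \norm{w}_{\Phi} + \norm{\nabla w_+}_{\Phi}, \qquad Y = \norm{f}_{\Phi} + \norm{\nabla f_-}_{\Phi} + \tau^{1/2} \norm{e^{\Phi} f_-}_{\partial\Omega}.
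\end{equation*}
The equation $\cL_V w = f$ reads
\begin{align}
\sigma \cdot Dw_- &= f_+ - (\sigma \cdot A) w_- - q_+ w_+, \label{eqplus} \\
\sigma \cdot Dw_+ &= f_- - (\sigma \cdot A) w_+ - q_- w_-. \label{eqminus}
\end{align}
Apply $\sigma \cdot D$ to \eqref{eqminus}. The only derivatives of $w_-$ that arise are in the term $q_- \sigma \cdot Dw_-$, and \eqref{eqplus} removes them. Hence
\begin{equation} \label{rhs}
\norm{\Delta w_+}_{\Phi} + \norm{\sigma \cdot Dw_-}_{\Phi} \leq C(X+Y).
\end{equation}
In particular $w_+ \in H^2(\Omega)^2$, by elliptic regularity for the Dirichlet problem.

Since $w_+ = 0$ on $\partial\Omega$, the trace of \eqref{eqminus} is
\begin{equation*}
-i (\sigma \cdot \nu) \partial_{\nu} w_+ = f_- - q_- w_-.
\end{equation*}
Thus $\abs{\partial_{\nu} w_+} = \abs{f_-}$ on $\Gamma$. On the compact set $\Gamma^c$ we have $x \cdot \nu \geq 1/C$ and $\abs{w_-} \leq C(\abs{\partial_{\nu} w_+} + \abs{f_-})$. So \eqref{carleman_laplace} and \eqref{rhs} give
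\begin{equation} \label{est1}
\lambda^{1/2} \big( \norm{w_+}_{\Phi} + \norm{\nabla w_+}_{\Phi} \big) + \tau^{1/2} \norm{e^{\Phi} w_-}_{\Gamma^c} \leq C(X+Y).
\end{equation}

To estimate $w_-$ in $\Omega$, fix $\chi \in C^{\infty}(\closure{\Omega})$ that vanishes on $\Gamma^c$ and equals $1$ near the zero set of $q_-$. This is possible because the two sets are compact and disjoint. Then $\chi w_- \in H^1_0(\Omega)^2$, and \eqref{carleman_dirac} and \eqref{rhs} imply
\begin{equation} \label{est2}
\lambda^{1/2} \norm{\chi w_-}_{\Phi} \leq C \norm{\sigma \cdot D(\chi w_-)}_{\Phi} \leq C(X+Y).
\end{equation}
On the support of $1-\chi$ we have $\abs{q_-} \geq 1/C$, so \eqref{eqminus} can be solved for $w_-$ there. By \eqref{est1},
\begin{equation} \label{est3}
\lambda^{1/2} \norm{(1-\chi) w_-}_{\Phi} \leq C \lambda^{1/2} \big( \norm{w_+}_{\Phi} + \norm{\nabla w_+}_{\Phi} + Y \big) \leq C(X + \lambda^{1/2} Y).
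\end{equation}
The sum of \eqref{est1}, \eqref{est2} and \eqref{est3} yields
\begin{equation*}
\lambda^{1/2} X + \tau^{1/2} \norm{e^{\Phi} w_-}_{\Gamma^c} \leq C(X + \lambda^{1/2} Y).
\end{equation*}
Fix $\lambda$ so large that the term $CX$ is absorbed. Then $e^{\Phi}$ is comparable to $\abs{x}^{-\tau}$, and the lemma follows.
\end{proof}

\end{document}
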